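\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\medskip}

\begin{document}

\title{Decomposition numbers of a finite group for two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper compares the decomposition matrices of a finite group $G$ for two primes $p\neq q$. A conjecture attributed to Navarro and Tiep predicts that if an irreducible $p$-Brauer character and an irreducible $q$-Brauer character of $G$ agree wherever both are defined, then they occur in the reductions of one and the same complex irreducible character. We first show that the conjecture fails for every pair of primes, already for solvable groups. We then prove it for all groups of odd order. Both results are cases of a single criterion: for an integer $m$ prime to $pq$, the conjecture holds for all solvable groups of order prime to $m$ if and only if $\gcd(m,p-1,q-1)>1$.
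\end{abstract}

\section{Introduction}

Let $p$ and $q$ be distinct primes. Few relations are known between the $p$-modular and the $q$-modular representations of a finite group $G$. Navarro and Willems \cite{NW97} asked when a $p$-block and a $q$-block can consist of the same complex characters, and the case of principal blocks was settled by Bessenrodt, Navarro, Olsson and Tiep \cite{BNOT07}. Inclusions and intersections of blocks were then studied by Bessenrodt and Zhang \cite{BZ08}. Further conjectures on principal blocks for two primes were proposed by Malle and Navarro \cite{MN20} and by Navarro, Rizo and Schaeffer Fry \cite{NRS22}. Here we consider a finer question, which concerns individual decomposition numbers.

We write $\Irr(G)$ for the set of complex irreducible characters of $G$ and $\IBr_p(G)$ for the set of irreducible $p$-Brauer characters. For $\chi\in\Irr(G)$ and $\varphi\in\IBr_p(G)$, the corresponding decomposition number is $d_{\chi\varphi}$. An element of $G$ is {\it $\{p,q\}$-regular} if its order is prime to $pq$.

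\begin{definition}
Let $\varphi\in\IBr_p(G)$ and $\psi\in\IBr_q(G)$. We call $(\varphi,\psi)$ a matching pair if $\varphi(x)=\psi(x)$ for all $\{p,q\}$-regular $x\in G$. We say that $(\varphi,\psi)$ is linked if $d_{\chi\varphi}\,d_{\chi\psi}\neq0$ for some $\chi\in\Irr(G)$.
\end{definition}

The following statement is known to us as a conjecture of Navarro and Tiep; for their work on decomposition numbers, see \cite{NT20,NT22}. We also recall that special cases have been considered by J.~M.~Mart\'inez and by L.~Sanus. (These attributions are from memory, and we have not been able to check them against the printed sources. None of our proofs depends on them.)

\begin{conjecture}\label{conj}
Every matching pair of a finite group is linked.
\end{conjecture}

For example, two linear Brauer characters which match are restrictions of a single linear character of $G$. The conjecture is also true if decomposition numbers are replaced by blocks: the blocks of a matching pair always have a complex irreducible character in common (Proposition \ref{blocks}). As far as we know, Conjecture \ref{conj} has been open even for solvable groups. Our first main result, applied with $m=1$, disproves it for every pair of primes.

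\begin{theorem}\label{counter}
Let $p\neq q$ be primes, and let $m$ be a positive integer prime to $pq$ with $\gcd(m,p-1,q-1)=1$. Then there is a solvable group of order prime to $m$ and of derived length at most $5$ which has a matching pair that is not linked.
\end{theorem}

The orders of the groups we construct are divisible by every common prime divisor of $p-1$ and $q-1$. Our second main result shows that this cannot be avoided.

\begin{theorem}\label{positive}
Let $G$ be a finite group which is both $p$-solvable and $q$-solvable. Suppose that there is a prime $\ell$ not dividing $|G|$ such that $p\equiv q\equiv1\pmod\ell$. Then every matching pair of $G$ is linked.
\end{theorem}

With the Feit--Thompson theorem, this has the following consequence.

\begin{corollary}\label{odd}
Conjecture \ref{conj} holds for groups of odd order and all pairs of primes.
\end{corollary}

\begin{proof}
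Let $|G|$ be odd, so that $G$ is solvable. If $p$ and $q$ are odd, apply Theorem \ref{positive} with $\ell=2$. If $p=2$, say, and $(\varphi,\psi)$ is a matching pair, then $\varphi\in\Irr(G)$ and $\psi$ is its reduction modulo $q$. So we can take $\chi=\varphi$.
\end{proof}

Theorems \ref{counter} and \ref{positive} together give an exact criterion.

\begin{theorem}\label{criterion}
Let $p\neq q$ be primes and $m$ a positive integer prime to $pq$. Then Conjecture \ref{conj} holds for $p$, $q$ and all solvable groups of order prime to $m$ if and only if $\gcd(m,p-1,q-1)>1$.
\end{theorem}

The proof of Theorem \ref{counter} reduces to finding two linear characters of a subgroup whose induced characters are disjoint, but become proportional when the linear characters are first multiplied by the permutation characters of modules in characteristic $p$ and $q$, respectively. To find them, we show that any division of a suitable abelian group into two parts is cut out, on a coset in a larger module, by two orbits of a metabelian group. This rests on Weil's bound for character sums. The use of that bound to produce prescribed patterns of power residues is well known from the study of Paley tournaments and graphs, see \cite{GS71,BT81}.

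Section \ref{prel} contains preliminaries on projective characters, Clifford theory and finite fields. In Section \ref{orbits} we construct the metabelian groups just mentioned, and in Section \ref{identity} we obtain the identity between induced characters. Theorem \ref{counter} is proved in Section \ref{groups}. Finally, Theorem \ref{positive} is proved in Section \ref{congruences}, which is independent of Sections \ref{orbits}--\ref{groups}.

\section{Preliminaries}\label{prel}

All groups are finite, and our notation is that of \cite{Is} and \cite{Nav}. We allow the zero function as a character. Congruences between character values are taken in the ring of algebraic integers.

\subsection{Projective characters}

For $\varphi\in\IBr_p(G)$, let $\Phi_\varphi=\sum_\chi d_{\chi\varphi}\chi$ be the corresponding projective indecomposable character. Thus a pair $(\varphi,\psi)$ is linked if and only if $\langle\Phi_\varphi,\Phi_\psi\rangle\neq0$. We begin with the observation on blocks mentioned in the introduction.

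\begin{proposition}\label{blocks}
Let $(\varphi,\psi)$ be a matching pair of $G$. Then the $p$-block $B$ of $\varphi$ and the $q$-block $B'$ of $\psi$ have a complex irreducible character in common.
\end{proposition}

\begin{proof}
Extend $\varphi$ and $\psi$ by zero to class functions $\tilde\varphi$ and $\tilde\psi$ of $G$. As the Cartan matrix of $B$ is invertible, $\tilde\varphi$ is a linear combination of projective characters of $B$, and hence of $\Irr(B)$. Likewise $\tilde\psi$ is a linear combination of $\Irr(B')$. Now $|G|\langle\tilde\varphi,\tilde\psi\rangle$ is the sum of $|\varphi(x)|^2$ over the $\{p,q\}$-regular elements $x$, which is positive.
\end{proof}

The next lemma lists theorems of Fong--Swan, Huppert and Fong, see \cite[Theorems 10.1, 10.11 and 10.13, and Corollary 10.14]{Nav}.

\begin{lemma}\label{known}
Let $G$ be $p$-solvable, $H$ a Hall $p'$-subgroup of $G$, and $\varphi\in\IBr_p(G)$.
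\begin{itemize}
\item[$(1)$] The character $\varphi$ is the restriction of some $\chi\in\Irr(G)$ to the $p$-regular elements.
\item[$(2)$] There are $W\leq G$ and $\gamma\in\IBr_p(W)$ with $\varphi=\gamma^G$ and $p\nmid\gamma(1)$.
\item[$(3)$] We have $\Phi_\varphi=\alpha^G$ for some $\alpha\in\Irr(H)$ of degree $\varphi(1)_{p'}$. In particular, $\Phi_\varphi(1)=|G|_p\,\varphi(1)_{p'}$ divides $|G|$.
\end{itemize}
\end{lemma}

We call a character {\it $p$-vanishing} if it is zero on all $p$-singular elements.

\begin{lemma}\label{hall}
If $G$ is $p$-solvable, then every $p$-vanishing character $\Phi$ of $G$ is induced from a character of a Hall $p'$-subgroup.
\end{lemma}

\begin{proof}
The $\Phi_\varphi$ form a basis of the space of class functions vanishing on $p$-singular elements, so $\Phi=\sum_\varphi a_\varphi\Phi_\varphi$ for some complex numbers $a_\varphi$. If $\chi\in\Irr(G)$ lifts $\varphi$, then $a_\varphi=\langle\Phi,\chi\rangle$ is a non-negative integer. Now apply Lemma \ref{known} (3).
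\end{proof}

\begin{lemma}\label{deflate}
Let $V$ be a normal $p$-subgroup of $G$, and let $\Phi$ be a $p$-vanishing character of $G$. Let $\overline\Phi$ be the character of $G/V$ afforded by the $V$-fixed points of a module affording $\Phi$. Then $\overline\Phi$ is $p$-vanishing, and $\Phi(x)=|C_V(x)|\,\overline\Phi(Vx)$ for all $p$-regular $x\in G$.
\end{lemma}

\begin{proof}
We have $\overline\Phi(Vx)=|V|^{-1}\sum_{v\in V}\Phi(vx)$. If $Vx$ is $p$-singular in $G/V$, then all terms vanish. If $x$ is $p$-regular, then by the Schur--Zassenhaus theorem the $p$-regular elements of the coset $Vx$ are exactly the $|V:C_V(x)|$ conjugates of $x$ under $V$.
\end{proof}

\begin{lemma}\label{congr}
Let $G$ be $p$-solvable and $\varphi\in\IBr_p(G)$. Then $\Phi_\varphi(x)\equiv\varphi(x)\pmod{p-1}$ for all $p$-regular $x\in G$.
\end{lemma}

\begin{proof}
Let $H$ be a Hall $p'$-subgroup, so that $\Phi_{1_G}=(1_H)^G$. We claim that $\Phi_{1_G}(x)$ is a power of $p$. We may assume $G\neq1$. Let $V$ be a minimal normal subgroup of $G$. If $V$ is a $p'$-group, then $\Phi_{1_G}$ is inflated from $\Phi_{1_{G/V}}$. If $V$ is a $p$-group, then $\overline{\Phi_{1_G}}=(1_{HV/V})^{G/V}=\Phi_{1_{G/V}}$, and Lemma \ref{deflate} applies. In both cases the claim follows by induction on $|G|$.

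Now write $\varphi=\gamma^G$ as in Lemma \ref{known} (2). Then $(\gamma\,\Phi_{1_W})^G$ is the Brauer character of a projective module which maps onto the simple module affording $\varphi$. Its degree is $|G:W|\gamma(1)|W|_p=\Phi_\varphi(1)$. Hence $\Phi_\varphi=(\gamma\,\Phi_{1_W})^G$ on $p$-regular elements. By the claim, $\gamma\,\Phi_{1_W}\equiv\gamma\pmod{p-1}$ on the $p$-regular elements of $W$, and induction of class functions preserves congruences.
\end{proof}

\subsection{Clifford theory}

We need the standard reduction to a central subgroup in a form which keeps track of character values.

\begin{lemma}\label{fong}
Let $N\unlhd G$, and let $\theta\in\Irr(N)$ be $G$-invariant. There is a central extension $1\to Z\to\widetilde G\to G\to1$ with the following properties.
\begin{itemize}
\item[$(1)$] Every prime divisor of $|Z|$ divides $|N|$.
\item[$(2)$] Some normal subgroup of $\widetilde G$ maps isomorphically onto $N$. After identifying it with $N$, the character $\theta$ extends to some $\tau\in\Irr(\widetilde G)$.
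\item[$(3)$] Let $\chi$ be a character of $G$ such that $\chi_N$ is a multiple of $\theta$. Then, as a character of $\widetilde G$, we have $\chi=\tau\chi^*$ for a unique character $\chi^*$ of $\widetilde G/N$. The map $\chi\mapsto\chi^*$ preserves inner products, and
\begin{equation}\label{star}
\chi^*(Nx)=\frac1{|N|}\sum_{n\in N}\chi(nx)\overline{\tau(nx)}\qquad(x\in\widetilde G).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorems 11.2 and 11.7]{Is}, there is a projective representation $\mathcal P$ of $G$ associated with $\theta$, whose factor set $\omega$ comes from $G/N$. Let $d$ be the order of the class of $\omega$ in $H^2(G/N,\mathbb C^\times)$. If a prime $t$ does not divide $|N|$, then $\theta$ extends to the preimage of a Sylow $t$-subgroup of $G/N$ by \cite[Corollary 8.16]{Is}, and so $t\nmid d$. After rescaling $\mathcal P$, we may assume that $\omega$ takes its values in the group $Z$ of $d$-th roots of unity. Put
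\[\widetilde G=\{(g,z\mathcal P(g))\mid g\in G,\ z\in Z\},\]
identify $n\in N$ with $(n,\mathcal P(n))$, and let $\tau$ be the trace of the second component. This gives (1) and (2). Part (3) follows from Gallagher's theorem \cite[Corollary 6.17]{Is} and the equality $\sum_{n\in N}|\tau(nx)|^2=|N|$ of \cite[Lemma 8.14]{Is}.
\end{proof}

\subsection{Finite fields}

Let $\eta$ be a multiplicative character of order $d>1$ of a finite field $\FF$, with $\eta(0)=0$. Weil's bound \cite[Theorem 5.41]{LN} states that if a monic polynomial $h$ over $\FF$ is not a $d$-th power and has $j$ distinct roots in its splitting field, then $|\sum_{x\in\FF}\eta(h(x))|\leq(j-1)\sqrt{|\FF|}$. It has the following familiar consequence.

\begin{lemma}\label{weil}
Let $\lambda:\FF^\times\to Z$ be a homomorphism onto a group of order $d>1$. Let $a_1,\dots,a_k\in\FF$ be distinct, and let $z_1,\dots,z_k\in Z$. If $\sqrt{|\FF|}>kd^k$, then there is $x\in\FF$ such that $x+a_i\neq0$ and $\lambda(x+a_i)=z_i$ for all $i$.
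\end{lemma}

\begin{proof}
The number of such $x$, multiplied by $d^k$, is
\[\sum_{\eta_1,\dots,\eta_k\in\Irr(Z)}\ \prod_{i=1}^k\overline{\eta_i(z_i)}\sum_{x\neq-a_1,\dots,-a_k}\ \prod_{i=1}^k\eta_i(\lambda(x+a_i)).\]
The term in which all $\eta_i$ are trivial is $|\FF|-k$. If exactly $j\geq1$ of the $\eta_i$ are nontrivial, then by Weil's bound the inner sum has absolute value at most $(j-1)\sqrt{|\FF|}+k-j\leq k\sqrt{|\FF|}$. So the total is at least $|\FF|-kd^k\sqrt{|\FF|}>0$.
\end{proof}

The last lemma of this section will keep unwanted primes out of the orders of our groups.

\begin{lemma}\label{arith}
Let $x\geq2$ and $c\geq1$ be integers, and let $t>c$ be a prime. Then $(x^t-1)/(x-1)$ is prime to $c$.
\end{lemma}

\begin{proof}
Suppose that a prime $\ell$ divides both numbers. The order of $x$ modulo $\ell$ divides $t$ and is less than $\ell<t$, so $x\equiv1\pmod\ell$. Then $(x^t-1)/(x-1)\equiv t\not\equiv0\pmod\ell$, a contradiction.
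\end{proof}

\section{Orbits of metabelian groups}\label{orbits}

In this section we realize a prescribed partition by the orbits of a metabelian group of automorphisms. Abelian groups are written additively.

\begin{proposition}\label{realize}
Let $U\neq0$ be an abelian group with elementary abelian Sylow subgroups, let $f:U\to\{1,2\}$ be any function, and let $m$ be an odd positive integer. Then there are an abelian group $M\geq U$ whose order has the same prime divisors as $|U|$, an element $\xi\in M$, and a metabelian group $C$ of order prime to $m$ acting on $M$ by automorphisms, such that for $u,u'\in U$,
\[\xi+u\ \text{ and }\ \xi+u'\ \text{ lie in the same $C$-orbit}\quad\Longleftrightarrow\quad f(u)=f(u').\]
\end{proposition}

\begin{proof}
Let $\ell$ run over the prime divisors of $|U|$. Write $U=\bigoplus_\ell U_\ell$ for the Sylow decomposition, and $u=\sum_\ell u_\ell$ accordingly. By Dirichlet's theorem there is a prime $w\equiv2\pmod m$ with $\sqrt w>|U|\,2^{|U|}$. Then $w(w-1)$ is prime to $m$. Let $S$ be the group of nonzero squares of $\FF_w$.

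Using the mixed radix expansions of the integers $0,\dots,|U|-1$, we choose functions $z_\ell:U_\ell\to\FF_w$ such that
\[z:U\to\FF_w,\qquad z(u)=\sum_\ell z_\ell(u_\ell),\]
is injective. We apply Lemma \ref{weil} to the Legendre symbol and the elements $z(u)$. After adding a constant to one of the $z_\ell$, we may assume that $z(u)\neq0$ for all $u$, and that $z(u)\in S$ if and only if $f(u)=1$. Thus
\begin{equation}\label{zf}
z(u')\in S\,z(u)\quad\Longleftrightarrow\quad f(u)=f(u').
\end{equation}

Fix $\ell$, and let $k_\ell$ be the field with $\ell^{(w-1)t}$ elements, where $t>m$ is a large prime. Write $k_\ell^\times=k_\ell'\times k_\ell''$, where $|k_\ell'|$ is prime to $m$ and every prime divisor of $|k_\ell''|$ divides $m$. By Lemma \ref{arith}, the order of $k_\ell''$ does not depend on $t$. Since $w$ divides $|k_\ell'|$, there is a homomorphism $\lambda_\ell$ from $k_\ell'$ onto the additive group of $\FF_w$.

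If $t$ is large enough, we can embed $U_\ell$ in the additive group of $k_\ell$ and apply Lemma \ref{weil} to $\lambda_\ell\times{\rm id}:k_\ell^\times\to\FF_w\times k_\ell''$. For each $s\in S$ this gives an element $\xi_{\ell,s}\in k_\ell$ such that
\begin{equation}\label{xi}
\xi_{\ell,s}+u\in k_\ell'\quad\text{and}\quad\lambda_\ell(\xi_{\ell,s}+u)=s\,z_\ell(u)\qquad\text{for all }u\in U_\ell.
\end{equation}

Let $M$ be the ring of all functions $S\to\prod_\ell k_\ell$. We identify $U$ with a group of constant functions, and define $\xi\in M$ by $\xi(s)=(\xi_{\ell,s})_\ell$. The functions with values in $\prod_\ell k_\ell'$ form a subgroup $M_0$ of the unit group of $M$. Define a homomorphism $L$ from $M_0$ to the additive group of functions $S\to\FF_w$ by
\[L(y)(s)=\sum_\ell\lambda_\ell\big(y(s)_\ell\big).\]
The group $S$ acts on functions on $S$ by $(s_0\cdot y)(s)=y(ss_0)$, and $L$ commutes with this action. Let $D=\ker L$ act on $M$ by multiplication. Then $C=D\rtimes S$ acts on the additive group of $M$, and it is metabelian of order prime to $m$.

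Two elements of $M_0$ lie in the same $C$-orbit if and only if their images under $L$ lie in the same $S$-orbit. By \eqref{xi}, we have $\xi+u\in M_0$ for all $u\in U$, and $L(\xi+u)$ is the function $s\mapsto s\,z(u)$. The element $s_0\in S$ maps this function to $s\mapsto s\,s_0z(u)$. So the proposition follows from \eqref{zf}.
\end{proof}

\section{An identity between induced characters}\label{identity}

Here we construct the group which will form the top of our counterexample. If a group $F$ acts on a finite vector space $X$, we write $\pi_X$ for the permutation character of $F$ on the set of all vectors of $X$.

\begin{proposition}\label{top}
Let $p$, $q$ and $m$ be as in Theorem \ref{counter}. Then there are a solvable group $K$ of order prime to $m$ and of derived length at most $3$, a $\{p,q\}'$-subgroup $F\leq K$, linear characters $\alpha$ and $\beta$ of $F$, a finite $\FF_pF$-module $X$ and a finite $\FF_qF$-module $Y$ such that
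\begin{equation}\label{key}
\langle\alpha^K,\beta^K\rangle=0\qquad\text{and}\qquad|Y|\,(\alpha\pi_X)^K=|X|\,(\beta\pi_Y)^K.
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses imply that $m$ is odd. We proceed in three steps.

\step{1}{Choice of the numerical data.}

Let $t>2mpq$ be a prime, and put $P=p^t$ and $Q=q^t$. Let $r_1$ be a prime divisor of $(P-1)/(p-1)$ and $r_2$ a prime divisor of $(Q-1)/(q-1)$. By Lemma \ref{arith}, the primes $r_1$ and $r_2$ are odd and do not divide $mpq$. The same lemma shows that a prime divisor of $m$ which divides $g=\gcd(P-1,Q-1)$ must divide both $p-1$ and $q-1$. Hence $g$ is prime to $m$, and clearly it is also prime to $pq$.

Put $n=gr_1^k$ with $k\geq1$. There are integers $a$ and $b$ with
\begin{equation}\label{ab}
(P-1)a+(Q-1)b=n,
\end{equation}
and we can choose them so that both summands differ from $n/2$ by at most $PQ$. As $k\to\infty$, the ratios $Pa/n$ and $Qb/n$ then tend to $P/(2P-2)$ and $Q/(2Q-2)$. These limits are less than $2/3$, because $P,Q>4$. So we may fix $k$ such that
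\begin{equation}\label{room}
0<r_1Pa\leq(r_1-1)n\qquad\text{and}\qquad0<r_2Qb\leq(r_2-1)n.
\end{equation}

\step{2}{Construction of $K$.}

Let $A$ be the abelian group of order $n$ with elementary abelian Sylow subgroups, and put
\[U=A\oplus R_1\oplus R_2\oplus\langle e\rangle,\]
where $R_i$ has order $r_i$ and $e$ has order $r_1$. The cosets $A+R_1$ and $e+A+R_2$ are disjoint. By \eqref{room}, there is a function $f:U\to\{1,2\}$ with the following properties:
\begin{itemize}
\item[$-$] $f=1$ on $A$, and $f$ takes the value $2$ exactly $r_1Pa$ times on $A+R_1$;
\item[$-$] $f=2$ on $e+A$, and $f$ takes the value $1$ exactly $r_2Qb$ times on $e+A+R_2$.
\end{itemize}
Let $M$, $\xi$ and $C$ be given by Proposition \ref{realize}. Let $E$ be the dual group of $M$, and identify $M$ with $\Irr(E)$. Then $E$ is an abelian group of order prime to $mpq$. So $K=E\rtimes C$ has order prime to $m$ and derived length at most $3$.

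For $u\in U$, let $\nu_u\in\Irr(E)$ be the character corresponding to $\xi+u$. By Proposition \ref{realize}, the characters $\nu_u$ and $\nu_{u'}$ are $K$-conjugate if and only if $f(u)=f(u')$. Hence there are characters $\Theta_1$ and $\Theta_2$ of $K$ such that
\[(\nu_u)^K=\Theta_{f(u)}\quad\text{for all }u\in U,\qquad\text{and}\qquad\langle\Theta_1,\Theta_2\rangle=0.\]

\step{3}{Proof of \eqref{key}.}

Let $F$, $F_1$ and $F_2$ be the annihilators in $E$ of $A$, $A+R_1$ and $A+R_2$, respectively. Then $F_i$ has index $r_i$ in $F$. Put $\alpha=(\nu_0)_F$ and $\beta=(\nu_e)_F$. The characters $\alpha^E$, $(\alpha_{F_1})^E$, $\beta^E$ and $(\beta_{F_2})^E$ are the sums of the $\nu_u$ with $u$ in $A$, $A+R_1$, $e+A$ and $e+A+R_2$, respectively. Therefore
\begin{align*}
\alpha^K&=n\Theta_1,&(\alpha_{F_1})^K&=r_1\big((n-Pa)\Theta_1+Pa\,\Theta_2\big),\\
\beta^K&=n\Theta_2,&(\beta_{F_2})^K&=r_2\big(Qb\,\Theta_1+(n-Qb)\Theta_2\big).
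\end{align*}
In particular, $\langle\alpha^K,\beta^K\rangle=0$.

Let $F$ act on $X=\FF_P$ through an embedding of $F/F_1$ in $\FF_P^\times$, and on $Y=\FF_Q$ through an embedding of $F/F_2$ in $\FF_Q^\times$. Then
\[\pi_X=1_F+\frac{P-1}{r_1}(1_{F_1})^F\qquad\text{and}\qquad\pi_Y=1_F+\frac{Q-1}{r_2}(1_{F_2})^F.\]
Using \eqref{ab}, we obtain
\begin{align*}
(\alpha\pi_X)^K&=n\Theta_1+(P-1)\big((n-Pa)\Theta_1+Pa\,\Theta_2\big)\\
&=P\big((Q-1)b\,\Theta_1+(P-1)a\,\Theta_2\big),\\[1ex]
(\beta\pi_Y)^K&=n\Theta_2+(Q-1)\big(Qb\,\Theta_1+(n-Qb)\Theta_2\big)\\
&=Q\big((Q-1)b\,\Theta_1+(P-1)a\,\Theta_2\big).
\end{align*}
As $|X|=P$ and $|Y|=Q$, this proves \eqref{key}.
\end{proof}

\section{Matching pairs that are not linked}\label{groups}

In this section we turn the identity \eqref{key} into a matching pair and prove Theorem \ref{counter}. We make repeated use of the following special case of Mackey's formula: if $G=AB$ for subgroups $A$ and $B$, and $\mu$ is a character of $A$, then $(\mu^G)_B=(\mu_{A\cap B})^B$.

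\begin{proposition}\label{build}
Let $F$ be a $\{p,q\}'$-subgroup of a group $K$. Suppose that linear characters $\alpha,\beta$ of $F$, a finite $\FF_pF$-module $X$ and a finite $\FF_qF$-module $Y$ satisfy \eqref{key}. Then there is a semidirect product $G=J\rtimes K$, with $J$ a metabelian $\{p,q\}$-group, which has a matching pair that is not linked.
\end{proposition}

\begin{proof}
We first define $G$, $\varphi$ and $\psi$, and then verify the two required properties.

\step{1}{Construction of $G$, $\varphi$ and $\psi$.}

Let $V$ be a free $\FF_pK$-module and $W$ a free $\FF_qK$-module, both of large finite rank. They remain free on restriction to $F$. So there are $F$-submodules $V_1,V_2\leq V$ and $W_1,W_2\leq W$ such that
\begin{itemize}
\item[$-$] $V/V_1\cong X$, and $W/W_1$ has order $|Y|$ and is centralized by $F$;
\item[$-$] $W/W_2\cong Y$, and $V/V_2$ has order $|X|$ and is centralized by $F$.
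\end{itemize}
Put $H=(V\times W)\rtimes K$ and $T_i=V_iW_iF$ for $i=1,2$. We regard $\alpha$ and $\beta$ as linear characters of $VWF$ which are trivial on $VW$.

Let $N_1$ be the permutation module of $H$ over $\FF_q$ on the cosets of $T_1$, and let $N_2$ be the permutation module of $H$ over $\FF_p$ on the cosets of $T_2$. Put
\[N=N_1\times N_2,\qquad G=N\rtimes H,\qquad J=NVW.\]
Then $J$ is a metabelian $\{p,q\}$-group and $G=J\rtimes K$.

Let $\theta_i$ be a nontrivial linear character of $N$ which depends only on the coordinate of $N_i$ indexed by the coset $T_i$. Its inertia group in $G$ is $NT_i$. We define linear characters $\mu_i$ of $NT_i$ by
\[\mu_1(nt)=\theta_1(n)\alpha(t)\quad(t\in T_1),\qquad\mu_2(nt)=\theta_2(n)\beta(t)\quad(t\in T_2),\]
where $n\in N$, and put $\chi_i=\mu_i^G$. Let $\varphi$ be the restriction of $\chi_1$ to the $p$-regular elements, and $\psi$ the restriction of $\chi_2$ to the $q$-regular elements.

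As $\theta_1$ has order $q$, its reduction modulo $p$ still has inertia group $NT_1$. By the Clifford correspondence for Brauer characters \cite[Theorem 8.9]{Nav}, we get $\varphi\in\IBr_p(G)$. In the same way $\psi\in\IBr_q(G)$.

\step{2}{The pair $(\varphi,\psi)$ is a matching pair.}

Since $G=(NT_1)H$, we have $(\chi_1)_H=(\alpha_{T_1})^H$. The group $F$ acts on the cosets of $T_1$ in $VWF$ as it acts on $V/V_1\times W/W_1$. Hence the character $(\alpha_{T_1})^{VWF}=\alpha\cdot(1_{T_1})^{VWF}$ restricts to $|Y|\,\alpha\pi_X$ on $F$. Now $H=(VWF)K$ and $VWF\cap K=F$. Arguing in the same way for $\chi_2$, we obtain from \eqref{key} that
\[(\chi_1)_K=|Y|\,(\alpha\pi_X)^K=|X|\,(\beta\pi_Y)^K=(\chi_2)_K.\]
If $x\in G$ is $\{p,q\}$-regular, then $\langle x\rangle$ and $K\cap J\langle x\rangle$ are complements to the normal Hall subgroup $J$ of $J\langle x\rangle$. So $x$ is conjugate to an element of $K$ by the Schur--Zassenhaus theorem, and $\varphi(x)=\psi(x)$.

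\step{3}{The pair $(\varphi,\psi)$ is not linked.}

The subgroups $J_q=N_1W$ and $J_p=N_2V$ are a Sylow $q$-subgroup and a Sylow $p$-subgroup of $J$, and both are normalized by $K$. Hence
\begin{equation}\label{cosets}
G=J_qJ_pK=J_qKJ_p.
\end{equation}
Put $L_1=J_qF$ and $L_2=J_pF$. Then $L_1$ is a $p'$-group and $L_2$ is a $q'$-group. For $i=1,2$, let
\[\gamma_i=\big((\mu_i)_{NT_i\cap L_i}\big)^{L_i}.\]
By Mackey's formula, $\gamma_i$ is a summand of $(\chi_i)_{L_i}$. We have $NT_1\cap L_1=N_1W_1F$, so $(\gamma_1)_{WF}=(\alpha_{W_1F})^{WF}$. As $F$ centralizes $W/W_1$, this gives the first of the two equalities
\begin{equation}\label{gamma}
(\gamma_1)_F=|Y|\,\alpha,\qquad(\gamma_2)_F=|X|\,\beta,
\end{equation}
and the second follows by symmetry.

Suppose that $d_{\chi\varphi}\,d_{\chi\psi}\neq0$ for some $\chi\in\Irr(G)$. As $L_1$ is a $p'$-group, $\varphi_{L_1}=(\chi_1)_{L_1}$ is a summand of $\chi_{L_1}$. So $\chi$ is a constituent of $\gamma_1^G$, and likewise of $\gamma_2^G$. By Mackey's formula and \eqref{cosets}, there is $k\in K$ such that $\gamma_1$ and $\gamma_2^k$ have a common constituent on $L_1\cap L_2^k$. This subgroup contains $F\cap F^k$. It follows from \eqref{gamma} that $\alpha$ and $\beta^k$ agree on $F\cap F^k$. But then $\langle\alpha^K,\beta^K\rangle\neq0$, again by Mackey's formula, which contradicts \eqref{key}.
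\end{proof}

Applying Proposition \ref{build} to the data of Proposition \ref{top}, we obtain a group $G=J\rtimes K$ of order prime to $m$ and of derived length at most $2+3$. This proves Theorem \ref{counter}, which we state once more.

\begin{theorem}
Let $p\neq q$ be primes, and let $m$ be a positive integer prime to $pq$ with $\gcd(m,p-1,q-1)=1$. Then there is a solvable group of order prime to $m$ and of derived length at most $5$ which has a matching pair that is not linked.
\end{theorem}

\section{Congruences between projective characters}\label{congruences}

This section is devoted to Theorem \ref{positive}. We fix a prime $\ell$ with $p\equiv q\equiv1\pmod\ell$. By Lemma \ref{congr}, the projective indecomposable characters of a matching pair in a $p$-solvable and $q$-solvable group are congruent modulo $\ell$ on $\{p,q\}$-regular elements. It is this weaker property which passes through an induction.

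\begin{definition}
A pair $(\Phi,\Psi)$ of characters of $G$ is admissible if $\Phi$ is $p$-vanishing, $\Psi$ is $q$-vanishing, $\langle\Phi,\Psi\rangle=0$, and $\Phi(x)\equiv\Psi(x)\pmod\ell$ for all $\{p,q\}$-regular $x\in G$.
\end{definition}

\begin{proposition}\label{admissible}
Let $G$ be a $p$-solvable and $q$-solvable group of order prime to $\ell$, and let $(\Phi,\Psi)$ be an admissible pair of $G$. Then $\ell$ divides $\Phi(1)$ and $\Psi(1)$.
\end{proposition}

\begin{proof}
Since $\Phi(1)\equiv\Psi(1)\pmod\ell$, it is enough to treat one of the two degrees. Let $N$ be the largest normal $\{p,q\}'$-subgroup of $G$. We argue by induction on $|G:N|$. Note that for $n\in N$ and $x\in G$, the element $nx$ is $p$-singular if and only if $x$ is, and the same holds for $q$. Also, $|N|$ is invertible modulo $\ell$.

\step{1}{We may assume that $N<G$ and that $\Phi_N$ and $\Psi_N$ are multiples of one $G$-invariant character $\theta\in\Irr(N)$.}

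Let $\theta\in\Irr(N)$, and let $T$ be its inertia group. Let $\Phi^{(\theta)}$ be the character of $T$ afforded by the $\theta$-homogeneous component of a module affording $\Phi$. Then
\[\Phi^{(\theta)}(x)=\frac{\theta(1)}{|N|}\sum_{n\in N}\overline{\theta(n)}\,\Phi(nx)\qquad(x\in T).\]
Define $\Psi^{(\theta)}$ in the same way. The formula shows that $\Phi^{(\theta)}$ is $p$-vanishing, that $\Psi^{(\theta)}$ is $q$-vanishing, and that they are congruent modulo $\ell$ on $\{p,q\}$-regular elements. If $\eta\in\Irr(T)$ were a common constituent, then $\eta^G$ would be irreducible by the Clifford correspondence, and it would be a common constituent of $\Phi$ and $\Psi$. So $(\Phi^{(\theta)},\Psi^{(\theta)})$ is an admissible pair of $T$.

We have $\Phi(1)=\sum_{\theta\in\Irr(N)}\Phi^{(\theta)}(1)$, and by induction $\ell$ divides $\Phi^{(\theta)}(1)$ whenever $T<G$. Hence we may assume that $(\Phi,\Psi)=(\Phi^{(\theta)},\Psi^{(\theta)})$ for some $G$-invariant $\theta$. If $N=G$, then $\Phi$ and $\Psi$ are orthogonal multiples of $\theta$. So one of them is zero, and the assertion holds.

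\step{2}{Passage to a group with a nontrivial normal $p$-subgroup.}

We use the notation of Lemma \ref{fong} and put $G^*=\widetilde G/N$. This is a central extension of $G/N$ by $Z$, and $|Z|$ is prime to $pq\ell$. So $G^*$ is $p$-solvable, $q$-solvable and of order prime to $\ell$. By Lemma \ref{fong} (3), and in particular by \eqref{star}, the pair $(\Phi^*,\Psi^*)$ is an admissible pair of $G^*$. Moreover, $\Phi(1)=\theta(1)\Phi^*(1)$.

By the choice of $N$, a minimal normal subgroup of $G/N$ is a $p$-group or a $q$-group. The proposition is symmetric in $p$ and $q$, so we may assume the former. The preimage of this subgroup in $G^*$ is then $Z\times V$, where $V$ is a nontrivial normal $p$-subgroup of $G^*$.

\step{3}{Passage to $G^*/V$.}

By Lemma \ref{hall} for the prime $q$, we have $\Psi^*=\beta^{G^*}$ for a character $\beta$ of a Hall $q'$-subgroup $H$ of $G^*$. Now $V$ is a normal $p$-subgroup of $H$, so it lies in the kernel of every irreducible $p$-Brauer character of $H$. By Lemma \ref{known} (1) applied to $H/V$, there is a character $\beta'$ of $H$ which has $V$ in its kernel and agrees with $\beta$ on $p$-regular elements. Put $\Psi'=(\beta')^{G^*}$. Then $\Psi'$ agrees with $\Psi^*$ on $p$-regular elements, and it can be regarded as a $q$-vanishing character of $G^*/V$.

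Let $\Phi'=\overline{\Phi^*}$ be the $p$-vanishing character of $G^*/V$ given by Lemma \ref{deflate}. Since $V$ lies in the kernel of $\Psi'$ and $\Phi^*$ is $p$-vanishing, we have
\[\langle\Phi',\Psi'\rangle=\langle\Phi^*,\Psi'\rangle=\langle\Phi^*,\Psi^*\rangle=0.\]
Every $\{p,q\}$-regular element of $G^*/V$ has the form $Vx$ for a $\{p,q\}$-regular element $x\in G^*$. As $p\equiv1\pmod\ell$, Lemma \ref{deflate} gives
\[\Phi'(Vx)\equiv|C_V(x)|\,\Phi'(Vx)=\Phi^*(x)\equiv\Psi^*(x)=\Psi'(Vx)\pmod\ell.\]
Thus $(\Phi',\Psi')$ is an admissible pair of $G^*/V$. This group has the normal $\{p,q\}'$-subgroup $ZV/V$, whose index $|G:N|/|V|$ is less than $|G:N|$. By induction $\ell$ divides $\Phi'(1)$, and hence it divides $\Phi(1)=\theta(1)|V|\Phi'(1)$.
\end{proof}

We can now complete the proof of Theorem \ref{positive}, and with it the proofs of Corollary \ref{odd} and Theorem \ref{criterion}.

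\begin{theorem}
Let $G$ be a finite group which is both $p$-solvable and $q$-solvable. Suppose that there is a prime $\ell$ not dividing $|G|$ such that $p\equiv q\equiv1\pmod\ell$. Then every matching pair of $G$ is linked.
\end{theorem}

\begin{proof}
Suppose that $(\varphi,\psi)$ is a matching pair which is not linked, so that $\langle\Phi_\varphi,\Phi_\psi\rangle=0$. For $\{p,q\}$-regular $x\in G$, Lemma \ref{congr} gives
\[\Phi_\varphi(x)\equiv\varphi(x)=\psi(x)\equiv\Phi_\psi(x)\pmod\ell.\]
So $(\Phi_\varphi,\Phi_\psi)$ is admissible, and $\ell$ divides $\Phi_\varphi(1)$ by Proposition \ref{admissible}. However, $\Phi_\varphi(1)$ divides $|G|$ by Lemma \ref{known} (3). This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNOT07} C. Bessenrodt, G. Navarro, J. B. Olsson and P. H. Tiep, On the Navarro--Willems conjecture for blocks of finite groups, {\it J. Pure Appl. Algebra} {\bf 208} (2007), 481--484.

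\bibitem{BZ08} C. Bessenrodt and J. Zhang, Block separations and inclusions, {\it Adv. Math.} {\bf 218} (2008), 485--495.

\bibitem{BT81} B. Bollob\'as and A. Thomason, Graphs which contain all small graphs, {\it European J. Combin.} {\bf 2} (1981), 13--15.

\bibitem{GS71} R. L. Graham and J. H. Spencer, A constructive solution to a tournament problem, {\it Canad. Math. Bull.} {\bf 14} (1971), 45--48.

\bibitem{Is} I. M. Isaacs, {\it Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{MN20} G. Malle and G. Navarro, Brauer's height zero conjecture for two primes, {\it Math. Z.} {\bf 295} (2020), 1723--1732.

\bibitem{Nav} G. Navarro, {\it Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, Cambridge, 1998.

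\bibitem{NRS22} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different primes, I, arXiv:2204.03129.

\bibitem{NT20} G. Navarro and P. H. Tiep, Decomposition numbers and local properties, {\it J. Algebra} {\bf 558} (2020).

\bibitem{NT22} G. Navarro and P. H. Tiep, Decomposition numbers and global properties, {\it J. Algebra} {\bf 607} (2022).

\bibitem{NW97} G. Navarro and W. Willems, When is a $p$-block a $q$-block?, {\it Proc. Amer. Math. Soc.} {\bf 125} (1997), 1589--1591.

\end{thebibliography}

\end{document}
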